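# A short proof of the Liaw–Treil formula for the Clark operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil found a "universal" formula for the adjoint Clark operator of a rank one perturbation with arbitrary spectral measure. We prove it by taking the norm of one divided difference and applying Tonelli's theorem. With Fatou's theorem in place of Tonelli's, the argument gives the formula on all of $L^2(\mu)$, without singular integral estimates. We then derive the explicit formulas for the Clark operator and its adjoint in the two standard models.

## 1. The theorem

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, let $\mu$ be any Borel probability measure on $\mathbb T$, and let $|\gamma|<1$. On $L^2(\mu)$, with independent variable $\xi$, consider the contraction
$$U_\gamma f=\xi f+(\gamma-1)\int \xi f\,d\mu .$$

A functional model of $U_\gamma$, in any transcription, acts on a closed subspace $K$ of a matrix-weighted space $L^2(W)$ of $\mathbb C^2$-valued functions of $z\in\mathbb T$. The norm and the model operator are given by
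$$\|F\|^2=\int\langle WF,F\rangle\,dm,\qquad \mathcal MF=P_K(zF),$$
where $P_K$ is the orthogonal projection onto $K$. An *adjoint Clark operator* is a unitary $V:L^2(\mu)\to K$ with $VU_\gamma=\mathcal MV$. Given such a $V$, put
$$c=V1,\qquad c_1=V\bar\xi,\qquad B=c-zc_1 .$$

**Theorem 1** (Liaw–Treil [LT1, Theorem 3.1]). *For every $f\in C^1(\mathbb T)$, the following holds in $L^2(W)$:*
$$Vf(z)=c(z)f(z)+B(z)\int\frac{f(\xi)-f(z)}{1-\bar\xi z}\,d\mu(\xi).$$

This is the main theorem of [LT1] in its full generality. There $V$ is written $\Phi_\gamma^*$, and the hypothesis that $c$ and $c_1$ "agree" means exactly that they arise from some $V$ as above.

### Previous work

The operator $V$ was described by Clark [C] when the characteristic function of $U_\gamma$ is inner, and by Sarason [S] when it is an extreme point of the unit ball of $H^\infty$. The general case is due to [LT1], whose proof is the simplest earlier one I know. It expresses $\mathcal M$ and $\mathcal M^*$ as rank one perturbations of multiplication operators and derives a commutation relation from each. It then computes $V\xi^n$ and $V\bar\xi^n$ by two inductions and finishes by approximation in $C^1$. The survey [LT2] follows the same route, and [LT3] extends the theorem to finite rank.

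To pass from $C^1$ to $L^2(\mu)$, [LT1, §4] uses restrictedly bounded kernels, Schur multipliers, a theorem on singular integrals from [LT4], and weak operator limits. To invert $V$ it also uses Poltoratski's theorem [P].

### What is new

The formulas are those of Liaw and Treil. The contribution is their proof.

* Section 2 is a complete proof of Theorem 1. It treats the given $f$ directly, with no induction, no approximation, and no structure theory of the model. The new step is to recover the formula from the fact that $|z-\lambda|^{-2}$ is not integrable.
* Section 3 proves the $L^2(\mu)$ formula in every transcription. It needs none of the singular integral machinery listed above.
* Section 4 derives the explicit formulas [LT1, Theorems 4.7, 5.2 and 5.5]. It includes proofs of the existence of $V$ and of the required case of Poltoratski's theorem.

No result of [LT1]–[LT4] is assumed. Relation (1) below, with $\lambda=0$, appears in [LT1] and is reproved here.

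Identities between Poisson integrals have a history in perturbation theory. For a pair of unitary operators, an analogue of (4) with constant $f$ is combined with Fatou's theorem by Pushnitski and Volberg [PV], following de Branges [dB]. They also obtain norm bounds like the one in Theorem 2. The proof of Theorem 3(c) follows the idea of Jakšić and Last [JL].

## 2. Proof of Theorem 1

Multiplication by $W^{1/2}$ embeds $L^2(W)$ isometrically in $L^2(m;\mathbb C^2)$ and commutes with multiplication by scalar functions. So we assume from now on that $W=I$.

**Step 1.** *For all $g\in L^2(\mu)$ and $\lambda\in\mathbb C$,*
$$V\big((\xi-\lambda)g\big)-B\int\xi g\,d\mu=(z-\lambda)\,Vg. \tag{1}$$

The terms containing $\lambda$ cancel, so take $\lambda=0$. For $g=\bar\xi$, (1) is the definition of $B$. If $g\perp\bar\xi$, the integral vanishes and
$$V(\xi g)=VU_\gamma g=P_K(zVg).$$
Both $V(\xi g)$ and $zVg$ have norm $\|g\|$. An orthogonal projection fixes any vector whose norm it preserves, so $V(\xi g)=zVg$. Linearity gives (1).

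**Step 2.** Since $f\in C^1(\mathbb T)$, the divided difference
$$g_\lambda(\xi)=\frac{f(\xi)-f(\lambda)}{\xi-\lambda}$$
extends to a continuous function of $(\xi,\lambda)\in\mathbb T^2$. Fix Borel representatives of $Vf$, $c$ and $B$, and put
$$E(z,\lambda)=Vf(z)-c(z)f(\lambda)-B(z)\int\xi g_\lambda\,d\mu .$$
This function is jointly measurable and is continuous in $\lambda$. The theorem asserts that $E(z,z)=0$ for a.e. $z$.

For each $\lambda\in\mathbb T$, (1) gives $E(\cdot,\lambda)=(z-\lambda)Vg_\lambda$. As $V$ is an isometry,
$$\iint\frac{|E(z,\lambda)|^2}{|z-\lambda|^2}\,dm(z)\,dm(\lambda)=\int\|g_\lambda\|_{L^2(\mu)}^2\,dm(\lambda)<\infty .$$
By Tonelli's theorem, the integral in $\lambda$ on the left is finite for a.e. $z$. But $E(z,\cdot)$ is continuous and $|z-\lambda|^{-2}$ is not integrable near $\lambda=z$. Hence $E(z,z)=0$ for every such $z$. ∎

## 3. The formula on all of $L^2(\mu)$

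Write $d\mu=w\,dm+d\mu_s$, with $\mu_s$ singular. For $|\lambda|\ne1$, $f\in L^2(\mu)$, and a finite complex measure $\nu$, define
$$Cf(\lambda)=\int\frac{f(\xi)\,d\mu(\xi)}{1-\bar\xi\lambda},\qquad
P[\nu](\lambda)=\int\frac{\big|1-|\lambda|^2\big|}{|\xi-\lambda|^2}\,d\nu(\xi).$$

We use two classical facts; see [CMR].

* **(F1)** $P[\nu]\to d\nu/dm$ nontangentially $m$-a.e. (Fatou's theorem). This holds from both sides of $\mathbb T$, since $P[\nu](\lambda)=P[\nu](1/\bar\lambda)$.
* **(F2)** At $m$-a.e. point, $Cf$ has finite nontangential limits $T_+f$ from inside the unit disc $\mathbb D$ and $T_-f$ from outside.

**Theorem 2.** *In any transcription, for every Borel function $f:\mathbb T\to\mathbb C$ in $L^2(\mu)$ and either sign,*
$$Vf=cf+B\,(T_\pm f-f\,T_\pm1). \tag{2}$$
*Moreover, $\|B\,T_\pm f\|\le2\|f\|_{L^2(\mu)}$.*

*Proof.* For $|\lambda|\neq1$, take $g=f/(\xi-\lambda)$ in (1):
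$$Vf-Cf(\lambda)\,B=(z-\lambda)\,V\Big(\frac f{\xi-\lambda}\Big). \tag{3}$$
Divide by $z-\lambda$, take squared norms, and multiply by $\big|1-|\lambda|^2\big|$. The result is
$$P\big[\,|Vf-Cf(\lambda)B|^2m\,\big](\lambda)=P\big[\,|f|^2\mu\,\big](\lambda). \tag{4}$$
The left side is the value at $\lambda$ of
$$P\big[|Vf|^2m\big]-2\operatorname{Re}\Big(\overline{Cf}\;P\big[\langle Vf,B\rangle_{\mathbb C^2}\,m\big]\Big)+|Cf|^2P\big[|B|^2m\big].$$
So (F1) and (F2) give
$$|Vf-B\,T_\pm f|^2=w|f|^2\qquad m\text{-a.e.}$$
Integrating gives $\|Vf-B\,T_\pm f\|\le\|f\|$, and the norm bound follows.

Now apply the last displayed identity to $f-a$ for each $a\in\mathbb Q+i\mathbb Q$. Outside a single null set,
$$\big|Vf-ac-B\,(T_\pm f-a\,T_\pm1)\big|^2=w\,|f-a|^2$$
for all these $a$, and hence by continuity for all $a\in\mathbb C$. At the point $z$, take $a=f(z)$. ∎

## 4. The two standard models

For $0<|\lambda|<1$, comparing kernels gives
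$$Cf(\lambda)-Cf(1/\bar\lambda)=P[f\mu](\lambda),\qquad C1(1/\bar\lambda)=1-\overline{C1(\lambda)}.$$
Consequently,
$$T_+f-T_-f=wf,\qquad T_-1=1-\overline{T_+1},\qquad 2\operatorname{Re}C1=1+P[\mu]\ \text{ in }\mathbb D. \tag{5}$$

Put $\rho=(1-|\gamma|^2)^{1/2}$ and define, in $\mathbb D$,
$$\theta_0=1-\frac1{C1},\qquad \theta=\frac{\theta_0-\gamma}{1-\bar\gamma\theta_0},\qquad \alpha=\frac{\rho}{1-\bar\gamma\theta_0},\qquad \beta=\alpha(1-\theta_0)=\frac{\alpha}{C1}.$$
Since $\operatorname{Re}C1>1/2$ and $C1(0)=1$, we have $|\theta_0|<1$, $|\theta|<1$ and $\theta(0)=-\gamma$. All four functions belong to $H^\infty$. The function $\theta$ is the characteristic function of $U_\gamma$ used in [LT1], although we do not need this fact.

On $\mathbb T$ put $\Delta=(1-|\theta|^2)^{1/2}$, $e=(1,0)$ and $u=(\theta,\Delta)$. The Sz.-Nagy–Foiaş model space is
$$K=\big(H^2\oplus\overline{\Delta L^2}\big)\ominus uH^2 .$$
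For a $\mathbb C^2$-valued function $F=(F_+,F_\Delta)$, write $F_-=\bar\theta F_++\Delta F_\Delta$. The de Branges–Rovnyak transcription represents $F\in K$ by the pair $(F_+,F_-)$.

In this section we *define* $c$ and $c_1$, as in [LT1], by
$$\rho\,c=e+\bar\gamma u,\qquad \rho\,zc_1=\gamma e+u,$$
and again put $B=c-zc_1$. Since $1+\bar\gamma\theta=\rho\alpha$ and $\gamma+\theta=\rho\alpha\theta_0$,
$$c_+=\alpha,\qquad c_-=\bar\alpha-\bar\beta,\qquad B_+=\beta,\qquad B_-=-\bar\beta. \tag{6}$$

**Theorem 3.** *There is exactly one adjoint Clark operator $V:L^2(\mu)\to K$ with $V1=c$ and $V\bar\xi=c_1$. For $f\in L^2(\mu)$ and $F=Vf$, the following hold.*

*(a) At $m$-a.e. point,*
$$F_+=\beta\,T_+f,\qquad F_-=-\bar\beta\,T_-f,\qquad
\rho F_\Delta=\Delta\big[\bar\gamma f+(\bar\gamma-1)(T_+f-f\,T_+1)\big].$$

*(b) At $m$-a.e. point, $wf=F_+/\beta+F_-/\bar\beta$.*

*(c) At $\mu_s$-a.e. point $\zeta$, the analytic function $(1-\bar\gamma)F_+/\rho$ has nontangential limit $f(\zeta)$.*

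Part (a) is [LT1, Theorems 4.7 and 5.2]. There $\beta$ appears as $(1+\bar\gamma\theta)/(\rho T_+1)$ and, for $\mu\ne m$, $-\bar\beta$ appears as $(\bar\theta+\bar\gamma)/(\rho T_-1)$. Parts (b) and (c) describe the Clark operator $V^{-1}$ and are [LT1, Theorem 5.5].

*Proof of existence and uniqueness.* We first construct Clark's unitary perturbation of $\mathcal M$. The orthonormal systems $\{z^ne\}_{n\in\mathbb Z}$ and $\{z^nu\}_{n\in\mathbb Z}$ together span a dense subspace of $\mathcal H=L^2\oplus\overline{\Delta L^2}$. Let $L$ be the orthogonal complement in $\mathcal H$ of $\{z^{-n}e,\ z^nu:n\ge1\}$. Then $e,u\in L$, because $\theta$ is analytic, and
$$K=L\cap u^\perp,\qquad zK=L\cap e^\perp .$$
Since $\langle u,e\rangle=-\gamma$, the vectors $c$ and $zc_1$ have norm one, with $c\perp u$ and $zc_1\perp e$. Thus $c,c_1\in K$ and
$$z\,(K\cap c_1^\perp)=L\cap\{e,u\}^\perp=K\cap c^\perp .$$
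We can therefore define a unitary $N$ on $K$ by $Nc_1=c$ and $NF=zF$ for $F\perp c_1$. From $zc_1=\gamma c+\rho u$ we get $\mathcal Mc_1=\gamma c$, so
$$\mathcal M=N+(\gamma-1)\langle\,\cdot\,,c_1\rangle\,c. \tag{7}$$

Let $K_0$ be the orthogonal complement of $\{N^nc:n\in\mathbb Z\}$ in $K$. It is orthogonal to $c_1=N^{-1}c$, so $zK_0=NK_0=K_0$. Being orthogonal to $\bar ze$ and $u$, it is then orthogonal to every $z^ne$ and $z^nu$. Hence $K_0=\{0\}$.

The spectral theorem now gives a probability measure $\nu$ and a unitary $V:L^2(\nu)\to K$ with $V\xi^n=N^nc$ for all $n\in\mathbb Z$. By (7), $V$ is an adjoint Clark operator for $\nu$, with $V1=c$ and $V\bar\xi=c_1$. So (3) holds with the Cauchy transform $C_\nu$ taken with respect to $\nu$. The first components in (3) lie in $H^2$, and evaluating them at $z=\lambda\in\mathbb D$ gives
$$(Vf)_+(\lambda)=\beta(\lambda)\,C_\nu f(\lambda). \tag{8}$$
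For $f=1$ this reads $C_\nu1=\alpha/\beta=C1$ in $\mathbb D$. The positive measures $\nu$ and $\mu$ thus have the same Fourier coefficients, so $\nu=\mu$. Uniqueness follows from (2).

*Proof of (a) and (b).* By (5), (6) and $\alpha=\beta\,T_+1$, we have $c_\pm=B_\pm T_\pm1$. Hence (2) gives $F_\pm=B_\pm T_\pm f$, which are the first two formulas in (a). The third is the second component of (2). Finally, $\beta\ne0$ a.e. because $\beta\,T_+1=\alpha\neq0$, so (b) is the first identity in (5).

*Proof of (c).* We use the relative Fatou theorem [D].

* **(F3)** For a finite positive measure $\nu$, the ratio $P[\nu]/P[\mu]$ tends nontangentially, $\mu$-a.e., to the density of the $\mu$-absolutely continuous part of $\nu$. In particular, it tends to $0$ at $\mu_s$-a.e. point if $\nu\ll m$.

Taking $\nu=m$ shows that $P[\mu]\to\infty$ at $\mu_s$-a.e. point. At such a point $\theta_0\to1$ by (5), and so $\alpha\to\rho/(1-\bar\gamma)$. By (8), $F_+=\alpha\,Cf/C1$ in $\mathbb D$. It remains to show that $Cf/C1\to f$ at $\mu_s$-a.e. point, which is Poltoratski's theorem for $L^2(\mu)$.

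This statement does not involve $\gamma$, so take $\gamma=0$. Then $B=e-u$ and $|B|^2=2\operatorname{Re}(1-\theta_0)$. By (5), in $\mathbb D$,
$$P\big[|B|^2m\big]=2\operatorname{Re}\frac1{C1}\ge\frac{P[\mu]}{|C1|^2}.$$
Apply (4) to $h=f-a$, with $a\in\mathbb Q+i\mathbb Q$, and use the triangle inequality in $L^2$ of the Poisson measure:
$$\Big|\frac{Cf}{C1}-a\Big|\,P[\mu]^{1/2}\le|Ch|\,P\big[|B|^2m\big]^{1/2}\le P\big[|h|^2\mu\big]^{1/2}+P\big[|Vh|^2m\big]^{1/2}.$$
Divide by $P[\mu]^{1/2}$ and use (F3). For $\mu_s$-a.e. $\zeta$ and all such $a$, the nontangential upper limit of $|Cf/C1-a|$ at $\zeta$ is at most $|f(\zeta)-a|$. Letting $a\to f(\zeta)$ finishes the proof. ∎
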